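\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,float}

\floatstyle{ruled}
\newfloat{test}{h}{lot}
\floatname{test}{Test}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\dist}{\operatorname{dist}}

\title{Low-Degree Testing under Gibbs Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A distribution $\mu$ on a product space is a tilt of a product distribution $\pi$ if changing one coordinate changes $\mu/\pi$ by at most a constant factor. Examples are the Gibbs measures with bounded interaction per site, at any temperature. We show that, for functions into an abelian group of finite exponent, every constant-query test for a low-degree property under $\pi$ yields one under $\mu$. Each query of the new test is distributed according to $\mu$, so the test is tolerant. In particular, Reed--Muller codes of constant degree over a fixed finite field are locally testable under every tilt of the uniform distribution, and over the independent sets of every bounded-degree graph. The test relies on a new local corrector for polynomials under dependent distributions.

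Over an arbitrary abelian group the same construction uses polylogarithmically many queries. We prove that a constant number does not suffice for any group of infinite exponent, and that over $\F_2$ tilts cannot be replaced by Santha--Vazirani sources.
\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\dots,n\}$, $G$ is an abelian group, and $X=\Sigma_1\times\dots\times\Sigma_n$ is a product of finite sets of size at least two. The group has \emph{finite exponent} if $mG=0$ for some integer $m\ge2$. For a distribution $\mu$ on $X$ and $f,g:X\to G$ we put $\dist_\mu(f,g)=\Pr_{x\sim\mu}[f(x)\ne g(x)]$. The distance from $f$ to a nonempty family is the least distance to a member.

A function $X\to G$ has \emph{degree at most $d$} if it is a sum of functions that each depend on at most $d$ coordinates. We write $\J_d=\J_d(X)$ for the family of these functions. It contains the polynomials of total degree at most $d$ when $X\subseteq\F^n$ and $G$ is a field $\F$. On $\bits^n$ it consists of the multilinear polynomials of degree at most $d$ with coefficients in $G$.

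A \emph{$(q,c)$-test for a family $\cF$ under $\mu$} is a non-adaptive algorithm that makes $q$ queries, each with marginal distribution $\mu$, always accepts members of $\cF$, and rejects any $f$ with probability at least $c\cdot\dist_\mu(f,\cF)$. Such a test rejects with probability at most $q\cdot\dist_\mu(f,\cF)$, so it is tolerant in the sense of \cite{PRR}. The question we address is for which $\mu$ low-degree functions have tests with $q$ and $c$ independent of $n$.

For product distributions the picture is well developed. Linearity and low-degree tests under the uniform distribution go back to \cite{BLR,AKKLR,KR}. They were extended to direct sums in \cite{DG,BP}, to grids in \cite{BSS,ASS}, and to the biased cube in \cite{DFH}. Under an arbitrary distribution one can still test polynomials over finite fields by querying uniform points \cite{HK}, but such tests are not tolerant. Kopparty and Saraf \cite{KS} initiated the study of which distributions admit tolerant linearity tests, and observed that this question captures the local testability of all linear codes. They gave a sufficient condition and verified it for product, symmetric and low-bias distributions. In higher degree, progress beyond product distributions has relied on symmetry or on algebraic structure. The main example is the Boolean slice \cite{DDGKS,KLMZ}, where the case of general degree and range was settled recently by Amireddy, Behera, Srinivasan, Sudan and Willumsgaard \cite{ABSSW}. Their list of open problems points to tests over further domains as a goal. To our knowledge, no tolerant constant-query low-degree test had been given for general Gibbs measures.

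We resolve the question for the following class of distributions, which need have no symmetry, no decay of correlations and no Markov property.

\begin{definition}
Let $K\ge1$. A positive function $w$ on $X$ is \emph{$K$-Lipschitz} if $w(x)\le Kw(y)$ whenever $x$ and $y$ differ in one coordinate. A distribution $\mu$ is a \emph{$K$-tilt} of a product distribution $\pi$ of full support if $\mu/\pi$ is $K$-Lipschitz.
\end{definition}

Thus the tilts of $\pi$ are the measures proportional to $e^H\pi$, where $H$ has bounded differences. The tilts of the uniform distribution are the Lipschitz distributions. Examples include Ising and Potts models with bounded total interaction at each site, dense exponential random graph models, and arbitrary mixtures of product distributions whose marginals are bounded away from zero.

The test uses two more notions. A \emph{$\nu$-scheme of cost $Q$ for a point $z$} (in degree $d$) is a random sequence of integers $c_1,\dots,c_Q$ and points $y_1,\dots,y_Q$ such that each $y_j$ has marginal distribution $\nu$ and, for every outcome,
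\[
P(z)=\sum_j c_jP(y_j)\qquad\text{for all }P\in\J_d .
\]
Applying the scheme to $f$ means computing $\sum_j c_jf(y_j)$. Next, two points $x,z\in X$ span the Boolean cube $C_{x,z}=\prod_i\{x_i,z_i\}$. For independent $x\sim\mu$ and $z\sim\pi$, let $\mu_C$ and $\pi_C$ be the distributions of $x$ and of $z$ conditioned on $C_{x,z}=C$.

\begin{test}[H]
\caption{The Transfer test. Input: a function $f:X\to G$, and a test $T$ for $\cF$ under $\pi$.}\label{test:main}
\begin{enumerate}
\item Define a random function $g:X\to G$, evaluated only where needed. Independently for each $z$, draw $x\sim\mu$, set $C=C_{x,z}$, and obtain $g(z)$ by applying to $f$ a $\mu_C$-scheme for $z$.
\item Run $T$ on $g$.
\item Draw fresh $x\sim\mu$ and $z\sim\pi$, set $C=C_{x,z}$, and apply to $g$ a $\pi_C$-scheme for $x$.
\item Accept iff $T$ accepts and the result of Step 3 equals $f(x)$.
\end{enumerate}
\end{test}

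\begin{theorem}[Main]\label{thm:main}
Let $d\ge1$, and let $\mu$ be a $K$-tilt of a product distribution $\pi$. If $\cF\subseteq\J_d$ has a $(q,c)$-test under $\pi$, then it has a $\bigl(1+qQ+Q^2,\ c/(c+Q)\bigr)$-test under $\mu$, where $Q=Q(d,K)$ satisfies
\begin{equation}\label{eq:Q}
Q\le(2K)^{2^{O(d)}}m^{O(d)}\ \text{ if } mG=0,\qquad\text{and}\qquad Q\le(2K)^{2^{O(d)}}(\log 2n)^{2d-1}\ \text{ for every } G.
\end{equation}
\end{theorem}

The bounds do not depend on $\pi$ or on the sizes of the alphabets. The test depends on $\mu$, and we count only queries, not running time.

The proof restricts to the cube spanned by two random points, a device used in \cite{DG} for direct sums. On this cube the reference distribution cancels, and $\mu_C$ and $\pi_C$ are Lipschitz. The main work is then to construct schemes under a Lipschitz distribution on a Boolean cube. We couple several samples, one coordinate at a time, so that they satisfy a prescribed linear relation. This evaluates any function up to second differences. Those are handled by an induction that passes to conditionally independent copies of a block of coordinates. This operation destroys most structure that $\mu$ may have, but it preserves the Lipschitz condition.

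\paragraph{Consequences.}
Combining the theorem with known tests gives the following.

\begin{corollary}\label{cor:main}
In each case below there is a $(q,c)$-test under $\mu$, with $q$ and $c>0$ depending only on the listed parameters.
\begin{enumerate}
\item Polynomials $S^n\to\F$ of degree at most $d$, where $S$ is a subset of a finite field $\F$ and $\mu$ is $K$-Lipschitz. Parameters: $d,K,|\F|$.
\item The family $\J_d(X)$, where $|\Sigma_i|\le s$, $mG=0$ and $\mu$ is $K$-Lipschitz. Parameters: $d,K,s,m$.
\item Polynomials $\F_2^n\to\F_2$ of degree at most $d$, where $\mu$ is a $K$-tilt of the $p$-biased distribution for any $0<p<1/2$. Parameters: $d,K$.
\item Direct sums $X\to\F_2$, that is $\J_1(X)$, where the alphabets are arbitrary and $\mu$ is $K$-Lipschitz. Parameter: $K$.
\end{enumerate}
\end{corollary}

We also obtain constant-query tests over the independent sets of a bounded-degree graph (Theorem~\ref{thm:hardcore}). In the other direction, the second item fails for every group of infinite exponent (Theorem~\ref{thm:lb1}). Hence \emph{the $G$-valued polynomials of a fixed degree $d\geq 1$ on $\bits^n$ have constant-query tests under all Lipschitz distributions if and only if $G$ has finite exponent.}

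\paragraph{Structure of the Paper.}
Section~\ref{sec:test} analyzes the Transfer test, assuming the existence of schemes on the Boolean cube, and derives its consequences. Section~\ref{sec:lb} contains two lower bounds. The schemes are constructed in Section~\ref{sec:corr}, and Section~\ref{sec:further} lists some remaining questions.

\section{The Transfer Test}\label{sec:test}

We recall the tests that we use as black boxes in Subsection~\ref{sub:known} and state the local correction theorem in Subsection~\ref{sub:corr}. The main theorem is proved in Subsection~\ref{sub:proof} and applied to independent sets in Subsection~\ref{sub:hardcore}.

We use two elementary facts without comment. Marginals and conditionals of a $K$-Lipschitz distribution, with respect to any set of coordinates, are $K$-Lipschitz. Also, a scheme can be lengthened by adding points with coefficient zero.

\subsection{Tests under product distributions}\label{sub:known}

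\begin{theorem}[\cite{ASS}]\label{thm:ASS}
Let $\cF$ be either $\J_d(X)$, with $|\Sigma_i|\le s$ and $G$ arbitrary, or the family of polynomials $S^n\to\F$ of degree at most $d$, with $|S|=s$. There is a non-adaptive algorithm with $O_{s,d}(1)$ queries that always accepts members of $\cF$ and rejects any $f$ with probability at least half its distance from $\cF$ under the uniform distribution.

Moreover, a nonzero member of $\J_d(\Sigma^n)$ is nonzero on at least a $|\Sigma|^{-d}$ fraction of $\Sigma^n$.
\end{theorem}

\begin{theorem}[\cite{DFH}]\label{thm:DFH}
For $0<p<1/2$, the polynomials $\F_2^n\to\F_2$ of degree at most $d$ have a $(2^{d+1},c_d)$-test under the $p$-biased distribution, where $c_d>0$ depends only on $d$.
\end{theorem}

\begin{theorem}[\cite{DG}]\label{thm:DG}
Direct sums $X\to\F_2$ have a $(4,c)$-test under the uniform distribution, where $c>0$ is an absolute constant.
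\end{theorem}

In the last two theorems the required marginals are visible from the tests. The first queries uniform points of $\bits^S$, where $S$ is a $2p$-biased set. The second makes four queries, each uniform in $X$.

\subsection{Local correction on the Boolean cube}\label{sub:corr}

\begin{theorem}[Local correction]\label{thm:corr}
For $d\ge1$ and $K\ge1$ there is $Q=Q(d,K)$ satisfying \eqref{eq:Q} such that the following holds. If $\nu$ is a $K$-Lipschitz distribution on a Boolean cube of dimension at most $n$, then every point of the cube has a $\nu$-scheme of cost $Q$ in degree $d$.
\end{theorem}

The proof is in Section~\ref{sec:corr}. If $\dist_\nu(f,P)\le\delta$ for some $P\in\J_d$, then applying the scheme for $z$ to $f$ returns $P(z)$ with probability at least $1-Q\delta$, however unlikely $z$ is under $\nu$.

\begin{remark}
For the uniform distribution, correctors with constantly many queries in small characteristic were given in \cite{BSS}. Correctors with polylogarithmically many queries over arbitrary groups were given in \cite{ABPSS1,ABPSS2}, and they tolerate more errors than ours. A binary Markov random field of bounded degree, under a mild nondegeneracy assumption, is another random field plus independent noise \cite{HB}, which offers a route from product distributions in that special case. Lipschitz distributions have no such decomposition in general. For example, if $\nu(x)\propto2^{x_1\oplus\dots\oplus x_n}$ then the parity has bias $1/3$, whereas independent noise of rate $\eta$ leaves it with bias at most $(1-2\eta)^n$.
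\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{lemma}\label{lem:cube}
If $\mu$ is a $K$-tilt of $\pi$, then $\mu_C$ and $\pi_C$ are $K$-Lipschitz on every cube $C$.
\end{lemma}

\begin{proof}
Write $\mu=w\pi$, and let $\bar y$ be the antipode of $y$ in $C$. The pairs that span $C$ are exactly the pairs $(y,\bar y)$ with $y\in C$. Since $\pi$ is a product distribution, $\pi(y)\pi(\bar y)$ is constant on $C$. Therefore
\[
\mu_C(y)\ \propto\ w(y)\pi(y)\pi(\bar y)\ \propto\ w(y),\qquad \pi_C(y)=\mu_C(\bar y). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Restricting to a cube does not increase the degree. By Lemma~\ref{lem:cube} and Theorem~\ref{thm:corr}, all the schemes in Test~\ref{test:main} exist with cost $Q$. The test reads $g$ at $q+Q$ points, so it makes $1+(q+Q)Q$ queries to $f$. If $f\in\cF$, then $g=f$ and the test accepts.

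We check the marginals. In Step 3, given $x$ and $z$, each query to $g$ has distribution $\pi_C$, and the average of $\pi_C$ is $\pi$. So in Steps 2 and 3 each query to $g$ has distribution $\pi$ and is independent of the randomness of Step 1. When $g$ is evaluated at such a point, each resulting query to $f$ has distribution $\mu_C$ given $C$, where $C$ is spanned by independent samples of $\mu$ and $\pi$. The average of $\mu_C$ is $\mu$, as required.

For soundness, fix $g$. Let $\rho_1(g)$ be the probability that $T$ rejects $g$, and $\rho_2(g)$ the probability that Step 3 does not return $f(x)$. There is $P\in\cF$ with $\dist_\pi(g,P)\le\rho_1(g)/c$. If $g$ agrees with $P$ at the $Q$ points read in Step 3, then that step returns $P(x)$. Hence
\[
\dist_\mu(f,\cF)\le\Pr_{x\sim\mu}[f(x)\ne P(x)]\le\rho_2(g)+Q\rho_1(g)/c .
\]
The expectations of $\rho_1$ and $\rho_2$ are each at most the rejection probability $\rho$ of the test. Averaging over $g$ gives $\dist_\mu(f,\cF)\le(1+Q/c)\rho$.
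\end{proof}

On bounded alphabets we get correction at every point, and need no assumption on the queries of $T$.

\begin{proposition}\label{prop:bounded}
Let $\mu$ be a $K$-Lipschitz distribution on $X$, where $|\Sigma_i|\le s$ for all $i$, and let $Q=Q(d,Ks)$.
\begin{enumerate}
\item Every $z\in X$ has a $\mu$-scheme of cost $Q$.
\item With this $Q$ and with $\pi$ uniform, Theorem~\ref{thm:main} holds even if the queries of the given non-adaptive test are not uniformly distributed.
\end{enumerate}
\end{proposition}

\begin{proof}
Draw $x\sim\mu$. Put $y_i=x_i$ if $x_i\ne z_i$, and otherwise draw $y_i$ uniformly from $\Sigma_i\setminus\{z_i\}$. Given $y$, the point $x$ lies in $C_{y,z}$ and has distribution proportional to
\[
\mu(x)\prod_{i:\,x_i=z_i}(|\Sigma_i|-1)^{-1}.
\]
This distribution is $Ks$-Lipschitz, and its average over $y$ is $\mu$. Applying Theorem~\ref{thm:corr} to it and to $z$ proves the first item. For the second, use these schemes in Step 1 of Test~\ref{test:main}. Their queries have distribution $\mu$ for every fixed $z$, and the rest of the proof is unchanged.
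\end{proof}

The first two items of Corollary~\ref{cor:main} follow from Proposition~\ref{prop:bounded} and Theorem~\ref{thm:ASS}. The last two follow from Theorem~\ref{thm:main} together with Theorems~\ref{thm:DFH} and~\ref{thm:DG}.

\subsection{Testing over independent sets}\label{sub:hardcore}

Let $\Gamma$ be a graph on $[n]$ with maximum degree $\Delta$, and identify subsets of $[n]$ with points of $\bits^n$. The hard-core distribution with fugacity $\lambda>0$ gives each independent set $I$ a mass proportional to $\lambda^{|I|}$. A test under it reads only independent sets. For $\lambda=1$ it is a strong local test for the code of polynomials evaluated on independent sets, and line graphs give the same for matchings.

\begin{theorem}\label{thm:hardcore}
If $mG=0$, then $\J_d(\bits^n)$ has a $(q,c)$-test under the hard-core distribution $\mu$, where $q$ and $c>0$ depend only on $d,m,\Delta,\lambda$.
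\end{theorem}

\begin{proof}
For $\xi\subseteq[n]$, let $\phi(\xi)$ be the set of isolated vertices of the induced graph $\Gamma[\xi]$. This set is independent, $\phi$ fixes every independent set, and each bit of $\phi(\xi)$ depends on at most $\Delta+1$ bits of $\xi$. Define
\[
\tilde\mu(\xi)=\mu(\phi(\xi))\,/\,|\phi^{-1}(\phi(\xi))| ,
\]
so that $\phi$ maps $\tilde\mu$ to $\mu$.

We first show that $\tilde\mu$ is Lipschitz. Let $M(U)$ count the sets $W\subseteq U$ for which $\Gamma[W]$ has no isolated vertex. Then $|\phi^{-1}(I)|=M(U_I)$, where $U_I$ consists of the vertices neither in $I$ nor adjacent to it. For every vertex $v$,
\[
M(U\setminus\{v\})\le M(U)\le2^{\Delta+1}M(U\setminus\{v\}),
\]
since deleting from $W$ the vertex $v$ and the neighbours that become isolated is at most $2^{\Delta+1}$-to-one. Flipping one bit of $\xi$ changes $\phi(\xi)$ in at most $\Delta+1$ vertices and $U_{\phi(\xi)}$ in at most $(\Delta+1)^2$ vertices. So $\tilde\mu$ is $K$-Lipschitz with $K=K(\Delta,\lambda)$.

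Let $e=d(\Delta+1)$ and $\cF=\{P\circ\phi:P\in\J_d\}\subseteq\J_e$. Then $\dist_{\tilde\mu}(f\circ\phi,\cF)=\dist_\mu(f,\J_d)$, so it suffices to test $f\circ\phi$ under $\tilde\mu$. By Proposition~\ref{prop:bounded}, it is enough to test $\cF$ under the uniform distribution.

For $R\in\J_e$, $\xi\subseteq[n]$ and $\chi:[n]\to[d+1]$, put
\[
R'(\xi,\chi)=R(\xi)-R(\phi(\xi)),\qquad
R''(\xi,\chi)=\sum_{J\subseteq[d+1]}(-1)^{|J|}R\bigl(\phi(\xi)\cap\chi^{-1}(J)\bigr).
\]
We claim that $R\in\cF$ if and only if $R'$ and $R''$ vanish identically. If $R=P\circ\phi$, then $R'=0$, and $R''=0$ because a monomial of $P$ sees at most $d$ values of $\chi$. Conversely, suppose both vanish, and let $c_S$ be the coefficient of $\prod_{i\in S}\xi_i$ in $R$. If $S$ were a minimal independent set with $|S|>d$ and $c_S\ne0$, then any $\chi$ mapping $S$ onto $[d+1]$ would give $R''(S,\chi)=\pm c_S\ne0$. So $R$ agrees on independent sets with its part $P$ of degree at most $d$, and $R=R\circ\phi=P\circ\phi$.

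Both $R'$ and $R''$ have degree at most $e(\Delta+1)$ on $(\bits\times[d+1])^n$. By Theorem~\ref{thm:ASS}, if $R\notin\cF$ then one of them is nonzero on at least a fraction $\gamma=(2d+2)^{-e(\Delta+1)}$ of the inputs.

Given a function $h$, first run the test of Theorem~\ref{thm:ASS} for $\J_e$. Then check the two identities at a uniform $(\xi,\chi)$, replacing each value of $R$ by the result of applying to $h$ a scheme in degree $e$ for the uniform distribution. The second part makes a constant number $q_1$ of uniform queries. Members of $\cF$ always pass. Let $R\in\J_e$ be closest to $h$, at distance $\delta$. The first part rejects with probability at least $\delta/2$, which suffices if $R\in\cF$. If $R\notin\cF$, the second part rejects with probability at least $\gamma-q_1\delta$, so the test rejects with probability at least $\gamma/(4q_1)$.
\end{proof}

\section{Two Lower Bounds}\label{sec:lb}

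We now show that the assumptions on the group and on the distribution are both needed for constant-query tests. The bounds hold for adaptive algorithms with error $1/3$ that may query any point. They separate distance $o(1)$ from constant distance, which is a task that any $(q,c)$-test with constant $q$ and $c$ solves by repetition.

A distribution on $\bits^n$ is a \emph{$b$-Santha--Vazirani source} \cite{SV} if each bit, conditioned on the earlier bits, equals $1$ with probability in $[b,1-b]$. Lipschitz distributions satisfy the same condition with respect to all the other bits. Under a $b$-Santha--Vazirani source,
\begin{equation}\label{eq:distance}
\Pr[P(x)\ne0]\ge b^d\qquad\text{for every nonzero }P\in\J_d .
\end{equation}
Indeed, a nonconstant $P$ can be written as $x_iA+B$, where $A\neq0$ has degree at most $d-1$ and $A,B$ depend only on earlier bits. Then $\Pr[P\ne0]\ge b\Pr[A\ne0]$, and induction applies.

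\subsection{Groups of infinite exponent}

Let $\mu$ be the even mixture of the $1/3$-biased and $2/3$-biased distributions on $\bits^n$. It is $2$-Lipschitz. The use of determinant bounds below follows the lower bound for local decoding in \cite{BSS}.

\begin{theorem}\label{thm:lb1}
Fix $d\ge1$ and let $n$ be large. Suppose that $3q\cdot q!<n^{1/3}$, and that $Mg\ne0$ for $M=(q!)!$ and some $g\in G$. Then no algorithm with $q$ queries distinguishes $\dist_\mu(f,\J_d)\le2e^{-2n^{1/3}}$ from $\dist_\mu(f,\J_d)\ge3^{-d}/4$.

In particular, $\omega(1)$ queries are needed for every group of infinite exponent, and $\Omega(\log n/\log\log n)$ are needed for $\Z$ and $\mathbb R$.
\end{theorem}

\begin{proof}
Let $D$ be the set of $x$ for which $|x|/n$ is within $n^{-1/3}$ of $1/3$ or of $2/3$. Put $t(x)=0$ in the first case and $t(x)=1$ in the second. By Hoeffding's inequality, each component of $\mu$ falls in its own part of $D$ except with probability $2e^{-2n^{1/3}}$. Write $\hat x=(1,x)$.

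We claim that for any $x_1,\dots,x_q\in D$ there is $\theta\in\Z^{n+1}$ with $\langle\theta,\hat x_j\rangle=Mt(x_j)$ for all $j$. Reorder so that $\hat x_1,\dots,\hat x_r$ is a maximal linearly independent subfamily. Choose a nonzero $r\times r$ minor $\Delta$ of it, and note that $|\Delta|\le q!$. By Cramer's rule there is an integer vector $\theta_0$ with $\langle\theta_0,\hat x_j\rangle=\Delta t(x_j)$ for $j\le r$. Also, for each $h>r$ there are integers $|c_j|\le q!$ with $\Delta\hat x_h=\sum_{j\le r}c_j\hat x_j$. The affine function $3|x|/n-1$ is within $3n^{-1/3}$ of $t$ on $D$, so
\[
\Bigl|\Delta t(x_h)-\sum_{j\le r}c_jt(x_j)\Bigr|\le3q\cdot q!\,n^{-1/3}<1 .
\]
The left side is an integer and therefore vanishes. It follows that $\langle\theta_0,\hat x_h\rangle=\Delta t(x_h)$. The vector $\theta=(M/\Delta)\theta_0$ proves the claim.

Draw $a$ uniformly from $[B]^{n+1}$. For $x\in D$ define
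\[
f_0(x)=\langle a,\hat x\rangle g,\qquad f_1(x)=\bigl(\langle a,\hat x\rangle+Mt(x)\bigr)g,
\]
and let both functions vanish outside $D$. Then $f_0$ satisfies the first distance bound. For $P\in\J_d$, at least one of the polynomials $P-\langle a,\hat x\rangle g$ and $P-\langle a,\hat x\rangle g-Mg$ is nonzero. Applying \eqref{eq:distance} to the corresponding component of $\mu$ gives $\dist_\mu(f_1,P)\ge\frac12(3^{-d}-2e^{-2n^{1/3}})\ge3^{-d}/4$.

By the claim, on any fixed sequence of $q$ queries the answers of $f_1$ are those of $f_0$ with $a$ shifted by a fixed integer vector. The total variation distance between the two answer distributions thus tends to zero as $B\to\infty$. There are finitely many query sequences, so the same holds for the transcripts of an adaptive algorithm.
\end{proof}

\subsection{Santha--Vazirani sources}

\begin{theorem}\label{thm:lb2}
Let $G=\F_2$ and $n=2^{10R}$, with $R$ large. There is a $(1/20)$-Santha--Vazirani source $\mu$ on $\bits^n$ for which no algorithm with $R$ queries distinguishes $\dist_\mu(f,\J_2)\le e^{-\Omega(\sqrt n)}$ from $\dist_\mu(f,\J_2)\ge10^{-4}$.
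\end{theorem}

\begin{proof}
Put $t_j=32^{R+j}$ for $0\le j\le R$, so that $t_0=\sqrt n$ and $t_R=n$. Block $j\geq1$ consists of the coordinates $t_{j-1}+1,\dots,t_j$ and has length $\ell_j=31t_{j-1}$. Fix functions $h_j:\bits^{t_{j-1}}\to\bits^{\ell_j}$. Under $\mu$ the first $t_0$ bits are uniform, and block $j$ is $h_j$ of the preceding bits plus independent noise of rate $1/20$. Let $D$ be the set of points whose noise has weight at most $\ell_j/16$ in every block $j$. Hoeffding's inequality gives $\mu(D)\ge1-e^{-\Omega(\sqrt n)}$.

We choose the $h_j$ so that the following configuration does not occur for any $j$ and any $1\le r\le R$: distinct prefixes $\xi_1,\dots,\xi_r\in\bits^{t_{j-1}}$, and an $r\times\ell_j$ matrix $Y$ over $\F_2$ with $Y^{\mathsf T}Y=0$, whose $a$-th row is within distance $\ell_j/16$ of $h_j(\xi_a)$ for each $a$. The columns of such a matrix span a self-orthogonal subspace, which has dimension at most $r/2$. So there are at most $2^{r^2+r\ell_j/2}$ matrices. There are at most $2^{r\ell_j/31}$ choices of prefixes, and a ball of radius $\ell_j/16$ has at most $2^{0.34\ell_j}$ points. For uniformly random $h_j$, the configuration therefore occurs with probability at most
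\[
2^{r^2+r\ell_j(1/2+1/31-0.66)}\le2^{r^2-r\ell_j/10}.
\]
The sum over $j$ and $r$ is less than one, so suitable functions exist.

Let $W\subseteq D$ have at most $R$ points, and suppose that $\sum_{x\in W}P(x)=0$ for all $P\in\J_2$. We claim that every prefix of length $t_0$ occurs an even number of times in $W$. Suppose not. The number of distinct prefixes of length $t_j$ in $W$ is nondecreasing in $j$ and lies between $1$ and $R$. Hence for some $j\geq1$ every prefix of length $t_{j-1}$ has a unique continuation to block $j$. Let $\xi_1,\dots,\xi_r$ be the prefixes of length $t_{j-1}$ that occur an odd number of times. By assumption $r\ge1$. Let $Y$ have their continuations as rows. Since $\sum_{x\in W}x_ax_{a'}=0$ for all coordinates $a,a'$ of block $j$, we get $Y^{\mathsf T}Y=0$, a contradiction.

Thus $\psi=x_1x_2x_3$ sums to zero over every such $W$. By linear duality, $\psi$ agrees with a member of $\J_2$ on any $R$ points of $D$. For a uniform $P\in\J_2$, the functions $P\cdot1_D$ and $(P+\psi)\cdot1_D$ therefore give identically distributed answers to any $R$ queries. The first is $e^{-\Omega(\sqrt n)}$-close to $\J_2$. By \eqref{eq:distance}, the second is at distance at least $20^{-3}-e^{-\Omega(\sqrt n)}\ge10^{-4}$.
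\end{proof}

\begin{remark}
Degree two is needed here. Applying Lemma~\ref{lem:column} below with $m=2$ to the coordinates in order couples a bounded number of samples of any Santha--Vazirani source so that their sum over $\F_2$ is uniform. This is the sufficient condition of \cite{KS} for tolerant linearity testing.
\end{remark}

\section{Local correction on the Boolean cube}\label{sec:corr}

This section is devoted to the theorem stated in Subsection~\ref{sub:corr}.

\medskip
\noindent\textbf{Theorem~\ref{thm:corr} (restated).} \emph{For $d\ge1$ and $K\ge1$ there is $Q=Q(d,K)$ satisfying \eqref{eq:Q} such that, for every $K$-Lipschitz distribution $\nu$ on a Boolean cube of dimension at most $n$, every point has a $\nu$-scheme of cost $Q$ in degree $d$.}
\medskip

The induction needs schemes for iterated differences as well as for points.

\begin{definition}
An \emph{$r$-box} on a Boolean cube is given by two points $x,x'$ and pairwise disjoint, possibly empty, sets of coordinates $S_1,\dots,S_r$. It acts on functions by
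\[
\square F=\sum_{I\subseteq[r]}(-1)^{|I|}F(x^I),
\]
where $x^I$ agrees with $x'$ on $\bigcup_{j\in I}S_j$ and with $x$ elsewhere. A \emph{square} is a $2$-box. Schemes for a box are defined like schemes for a point, with $\square P$ in place of $P(z)$.
\end{definition}

A $0$-box is evaluation at a point. An $(e+1)$-box vanishes on $\J_e$, because a function of $e$ coordinates ignores one of the sets $S_j$. The next lemma, proved in Subsection~\ref{sub:linear}, says that modulo squares every function can be corrected as if it were affine.

\begin{lemma}\label{lem:linear}
Let $\nu$ be a $K$-Lipschitz distribution on $\bits^N$, where $N\geq1$, and let $z\in\bits^N$. There are random points $y_j$, squares $\square_j$ and integers $c_j,c'_j$, for $j\in[L]$, such that each $y_j$ has distribution $\nu$ and, for every outcome,
\[
F(z)=\sum_{j=1}^Lc_jF(y_j)+\sum_{j=1}^Lc'_j\,\square_jF\qquad\text{for all }F:\bits^N\to G .
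\]
One can take $L=O(K^3\log2N)$ for every $G$, and $L=O(K^2m^4)$ if $mG=0$.
\end{lemma}

Put $K_e=K^{3^{d-e}}$ for $0\le e\le d$. Let $L$ be the bound of Lemma~\ref{lem:linear} for the constant $K_0$ and all dimensions up to $2n$.

\begin{claim}\label{claim:box}
Let $0\le r\le e\le d$, and let $\mu$ be a $K_e$-Lipschitz distribution on a Boolean cube of dimension at most $n$. Then every $r$-box has a $\mu$-scheme of cost $(5L)^{2e-r}$ in degree $e$.
\end{claim}

\begin{proof}
We use induction on $e$ and, for each $e$, downward induction on $r$. An $(e+1)$-box costs nothing. If $e=0$, the functions are constant and one sample suffices. If $r=0<e$, draw $y\sim\mu$ and write $P(z)=P(y)+(P(z)-P(y))$. The second term is a $1$-box, so the cost is
\begin{equation}\label{eq:point}
1+(5L)^{2e-1}\le(5L)^{2e}.
\end{equation}

Now let $1\le r\le e$, and let $\square$ be given by $x,x',S_1,\dots,S_r$. Put $S=S_1$. We may assume that $S\ne\emptyset$, since otherwise $\square=0$. Write points as $(\alpha,w)$, where $\alpha$ is the part in $S$. Let $\square'$ be the $(r-1)$-box in the variable $w$ given by $S_2,\dots,S_r$ and the restrictions of $x,x'$. For $P\in\J_e$ define
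\[
\Phi(\alpha)=\square'P(\alpha,\cdot),\qquad F(\alpha,\alpha')=\Phi(\alpha)-\Phi(\alpha').
\]
Then $\square P=F(x_S,x'_S)$.

Consider two copies of the block $S$ that are independent given the other coordinates:
\[
\tau(\alpha,\alpha',w)=\frac{\mu(\alpha,w)\,\mu(\alpha',w)}{\mu(w)},
\]
where $\mu(w)$ denotes the marginal. (This doubling is familiar from the cube measures of \cite{HoKr}.) Under $\tau$, both $(\alpha,w)$ and $(\alpha',w)$ have distribution $\mu$. The marginal $\nu$ of $(\alpha,\alpha')$ is $K_e$-Lipschitz, since a coordinate of $\alpha$ or $\alpha'$ affects only one factor. For fixed $(\alpha,\alpha')$, the conditional distribution of $w$ is Lipschitz with constant $K_e^3=K_{e-1}$.

Apply Lemma~\ref{lem:linear} to $\nu$ and the point $(x_S,x'_S)$. This writes $\square P$ as a combination of $L$ squares of $F$ and $L$ values of $F$, chosen independently of $P$. We treat the two kinds of terms separately.

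\emph{Squares.} A square of $F$ is the difference of two squares of $\Phi$. A square of $\Phi$ with sets $T_1,T_2\subseteq S$ is an $(r+1)$-box of $P$, with sets $T_1,T_2,S_2,\dots,S_r$. By the downward induction, each such box has a $\mu$-scheme of cost $(5L)^{2e-r-1}$.

\emph{Values.} Each value is $F(\alpha,\alpha')$ with $(\alpha,\alpha')\sim\nu$. It equals $\square'P'$, where
\[
P'(w)=P(\alpha,w)-P(\alpha',w).
\]
The summands of $P$ that involve no coordinate of $S$ cancel, and the others involve at most $e-1$ coordinates of $w$. So $P'\in\J_{e-1}$. By induction on $e$, the box $\square'$ has a scheme in degree $e-1$ for the distribution $\tau(\cdot\mid\alpha,\alpha')$, of cost $(5L)^{2(e-1)-(r-1)}=(5L)^{2e-r-1}$. Replace each query $w$ of this scheme by the two queries $(\alpha,w)$ and $(\alpha',w)$ to $P$. The triple $(\alpha,\alpha',w)$ has distribution $\tau$, so both queries have distribution $\mu$.

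The total cost is $4L(5L)^{2e-r-1}\le(5L)^{2e-r}$.
\end{proof}

By \eqref{eq:point} with $e=d$, every point has a scheme of cost $Q=1+(5L)^{2d-1}$. Substituting the two bounds on $L$ gives \eqref{eq:Q}. This proves Theorem~\ref{thm:corr}, given Lemma~\ref{lem:linear}.

\subsection{Coupling one coordinate}\label{sub:column}

The following lemma is applied to one coordinate of several samples at a time. It allows the marginals to be arbitrary, so they may depend on the coordinates already chosen.

\begin{lemma}\label{lem:column}
Let $0<b\le1/2$, $m\ge2$ and $k=m\lceil4/b\rceil$. Let $p_j,p'_j\in[b,1-b]$ for $j\in[k]$, and let $u$ be an integer with $|u|\le k$. There are jointly distributed bits $\beta_j,\beta'_j$ with means $p_j,p'_j$ such that $u-\sum_j(\beta_j-\beta'_j)$ is always divisible by $m$, and equals zero with probability at least $b/2$.
\end{lemma}

\begin{proof}
Split $\beta_1,\dots,\beta_k$ into $r=\lceil4/b\rceil$ groups of $m$ bits. To \emph{write} a residue $h\in\{0,\dots,m-1\}$ in a group means to set its first $h$ bits to $1$ and the others to $0$.

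With probability $b/2$, set all $2k$ bits to a fixed solution of $\sum_j(\beta_j-\beta'_j)=u$. Otherwise, choose a uniform ordered pair of distinct groups, and call all bits outside these two groups \emph{free}. Draw the free bits independently, with means to be specified. Write a uniform residue in the first group. In the second group, write the residue that makes the required congruence hold. This residue is also uniform, whatever the free bits are.

It remains to choose the means. Fix one of the $2k$ bits, with prescribed mean $p$. Let $\eta$ be the probability that it is not free, and $\theta$ the probability that it is not free and equals $1$. Neither number depends on the means of the free bits, and $\theta\le\eta\le b/2+2/r\le b$. When the bit is free, give it mean $(p-\theta)/(1-\eta)$. This lies in $[0,1]$ because $b\le p\le1-b$, and the overall mean is then $p$.
\end{proof}

\subsection{Linear relations modulo squares}\label{sub:linear}

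\begin{lemma}\label{lem:sort}
Suppose that $x_1,\dots,x_\ell$ and $x'_1,\dots,x'_\ell$ are points of $\bits^N$ with the same sum in $\Z^N$. Then the functional $F\mapsto\sum_jF(x_j)-\sum_jF(x'_j)$ is a signed sum of at most $\ell^2$ squares.
\end{lemma}

\begin{proof}
The expression $F(x\wedge y)-F(x)-F(y)+F(x\vee y)$ is a square, with sets $x\setminus y$ and $y\setminus x$. So replacing two points of a list by their minimum and maximum changes the sum of the values by one square. The $\binom\ell2$ comparisons of bubble sort, performed in this way, sort the list in every coordinate simultaneously. The sorted list depends only on the sum of the points. Now sort both lists.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $b=1/(1+K)$. Under $\nu$ each bit, conditioned on any set of other bits, has mean in $[b,1-b]$. Let $m\ge2$ be an integer, to be chosen later, and let $k=m\lceil4/b\rceil=O(mK)$.

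For $u\in\Z^N$ with $\|u\|_\infty\le k$ and $j\in[k]$, let $u^+_j$ and $u^-_j$ be the indicator vectors of $\{i:u_i\ge j\}$ and $\{i:u_i\le-j\}$. Then $u=\sum_j(u^+_j-u^-_j)$. Define
\[
\bar F(u)=\sum_{j=1}^k\bigl(F(u^+_j)-F(u^-_j)\bigr),
\]
and note that $\bar F(0)=0$. Draw $y_0\sim\nu$ and put $u^{(0)}=z-y_0$. By Lemma~\ref{lem:sort},
\begin{equation}\label{eq:start}
F(z)=F(y_0)+\bar F(u^{(0)})+\bigl(\text{at most }(k+1)^2\text{ signed squares}\bigr).
\end{equation}

\emph{One round.} Given $u$ with $\|u\|_\infty\le k$, we construct $2k$ points $y_j,y'_j$. Let $U$ be the support of $u$. Draw the coordinates outside $U$ once, from the marginal of $\nu$, and use them in all $2k$ points. Then go through the coordinates $i\in U$ in order. Let $p_j$ be the $\nu$-probability that bit $i$ equals $1$, conditioned on the bits of $y_j$ chosen so far, and define $p'_j$ likewise for $y'_j$. Choose bit $i$ of all the points by Lemma~\ref{lem:column}, with target $u_i$.

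Given everything chosen so far, the next bit of each point has the conditional distribution that $\nu$ prescribes from that point's own earlier bits. By the chain rule, each point has distribution $\nu$. By construction,
\[
u=\sum_j(y_j-y'_j)+mu'
\]
for an integer vector $u'$ with $\|u'\|_\infty\le2k/m\le k$. The support of $u'$ is contained in $U$, and $u'_i=0$ with probability at least $b/2$ for each $i\in U$. Moving the negative terms across turns the last identity into an equality between the sums of two lists of $(m+2)k$ points. Lemma~\ref{lem:sort} gives
\begin{equation}\label{eq:round}
\bar F(u)=\sum_j\bigl(F(y_j)-F(y'_j)\bigr)+m\bar F(u')+\bigl(\text{at most }(m+2)^2k^2\text{ signed squares}\bigr).
\end{equation}

\emph{Finite exponent.} If $mG=0$, perform one round with this $m$, starting from $u^{(0)}$. The term $m\bar F(u')$ vanishes, so \eqref{eq:start} and \eqref{eq:round} prove the lemma with $L=O(m^2k^2)=O(K^2m^4)$.

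\emph{Arbitrary groups.} Take $m=2$ and perform $T=\lceil(2/b)\ln2N\rceil$ rounds, each starting from the vector produced by the previous one. This expresses $F(z)-2^T\bar F(u^{(T)})$ as an integer combination of $O(kT)$ values, at points with distribution $\nu$, and $O(k^2T)$ squares. A coordinate that becomes zero stays zero, so
\[
\Pr[u^{(T)}\ne0]\le N(1-b/2)^T\le1/2 .
\]
Condition on $u^{(T)}=0$. The identity then has the required form for every outcome, and each point has a distribution $\nu'\le2\nu$. To restore the marginals, pair each point with a new point of coefficient zero, drawn from the probability distribution $2\nu-\nu'$, and list the two in random order. Both positions then have distribution $\nu$. This gives $L=O(k^2T)=O(K^3\log2N)$.
\end{proof}

\section{Further Directions}\label{sec:further}

Our results concern tilts and the hard-core model. They do not characterize all the distributions that admit low-degree tests, and they leave the following questions open.

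\begin{enumerate}
\item The bound \eqref{eq:Q} is doubly exponential in $d$, because the Lipschitz constant is cubed at each step of the induction. Is a bound singly exponential in $d$ possible for fixed $K$ and $m$?
\item The distribution in Theorem~\ref{thm:lb1} has two coexisting phases. Do real polynomials have constant-query tests under every Lipschitz distribution that is spectrally independent?
\item The proof of Theorem~\ref{thm:lb2} uses that the entropy per bit is below $1/2$. Are quadratic polynomials over $\F_2$ testable under every $b$-Santha--Vazirani source once the binary entropy of $b$ exceeds $1/2$?
\item Which other hard constraints can be handled? Natural cases are Gibbs measures conditioned on a slice, and the bases of a matroid.
\end{enumerate}

\end{document}
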